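\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fx}{\mathbb{F}_2[x]}
\newcommand{\Zx}{\mathbb{Z}[x]}

\title{A Short Proof That Binary Polynomials Are Close to Squarefree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filaseta and Moy showed that a polynomial in $\Fx$ of large degree $n$ can be made squarefree, without changing its degree, by altering at most $(\ln n)^{2\ln 2+\epsilon}$ coefficients. We give a self-contained proof in half a page. It consists of one union bound and yields $2\lceil\log_2 n\rceil+1$ for every $n\ge 7$. As a supplement, we combine the same count with known results to show that the best possible bound for large $n$ is $3$.
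\end{abstract}
\maketitle

\section{Introduction}

For $f\in\Zx$, let $L(f)$ be the sum of the absolute values of its coefficients. A problem of Tur\'an (see \cite{S67}) asks whether every $f\in\Zx$ lies within bounded $L$-distance of an irreducible polynomial of no larger degree. Schinzel \cite{S70} obtained distance $3$ when the degree is unrestricted, and distance $5$ has been verified for degrees up to $40$ \cite{FM12}. Dubickas and Sha \cite{DS18} replaced irreducible polynomials by squarefree ones, meaning those not divisible by the square of a non-constant polynomial, and proposed the following.

\begin{conjecture}
Each $f\in\Zx$ satisfies $L(f-g)\le 2$ for some squarefree $g\in\Zx$ with $\deg g\le\deg f$.
\end{conjecture}

Reduction modulo $2$ leads to a similar problem in $\Fx$, which is the case $p=2$ of \cite[Question~6.2]{DS18}.

\begin{definition}
The \emph{length} $L_2(f)$ of $f\in\Fx$ is its number of non-zero coefficients.
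\end{definition}

\begin{question}\label{question}
Does each $f\in\Fx$ satisfy $L_2(f-g)\le 2$ for some squarefree $g\in\Fx$ with $\deg g\le\deg f$?
\end{question}

The main theorem of Filaseta and Moy \cite{FM20} states that, for fixed $\epsilon>0$ and sufficiently large $n$, every $f\in\Fx$ of degree $n$ satisfies
\[
L_2(f-g)\le(\ln n)^{2\ln 2+\epsilon}
\]
for some squarefree $g\in\Fx$ of degree $n$. Their proof rests on the construction of a family of pairwise coprime polynomials with no small factors. Banerjee and Kundu \cite{BK24} reached a bound of order $\log n$ with the Brun--Hooley sieve. The bound $2\log_2 n$ for large $n$ also follows from Carmon's theorem on squarefree polynomials in short intervals \cite{C21}, which uses Brun's sieve and a method of Poonen \cite{P03}.

The simplest earlier argument known to us, and the closest to ours, is the streamlined version of Carmon's method due to Kumchev, McNew and Park \cite[\S2.2 and \S4]{KMP23}. They divide the irreducible polynomials into three ranges of degree. Two ranges are estimated with the upper bound in the prime polynomial theorem. The third is handled by counting derivatives and their antiderivatives, with a separate case for a vanishing derivative.

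Our purpose is to give a shorter proof of the following explicit statement. Since $2\ln 2>1$, it contains the theorem of Filaseta and Moy.

\begin{theorem}\label{thm:main}
If $f\in\Fx$ has degree $n\ge 7$, then some squarefree $g\in\Fx$ of degree $n$ satisfies
\[
L_2(f-g)\le 2\lceil\log_2 n\rceil+1.
\]
\end{theorem}

As in \cite{C21,KMP23}, we vary the lowest coefficients of $f$, apply a union bound, and use that a repeated factor must divide an auxiliary polynomial which takes few values. The splitting into even and odd parts comes from \cite{DS18}. The simplification is to bound at the outset the \emph{total} number of irreducibles, of all degrees, that occur as a repeated factor of any candidate. After that, no ranges of degree are needed. Our auxiliary polynomial is the part containing $x^n$, so it never vanishes. Making the constant term $1$ lets us count polynomials of a given degree without regard to irreducibility, and what remains is one geometric series.

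The same count applies to other sets of candidates. This leads to the next result, which to our knowledge is new and which answers Question~\ref{question} in the negative. Its proof quotes two published results and is confined to the last section. Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:three}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] Every $f\in\Fx$ of degree $n$ satisfies $L_2(f-g)\le 3$ for some squarefree $g\in\Fx$ of degree $n$.
\item[(ii)] Some $f\in\Fx$ of degree $n$ satisfies $L_2(f-g)\ge 3$ for every squarefree $g\in\Fx$.
\end{enumerate}
\end{theorem}

The upper bounds carry over to the integers at the cost of one more change.

\begin{corollary}\label{cor}
If $f\in\Zx$ has degree $n\ge 7$, then some squarefree $g\in\Zx$ of degree $n$ satisfies $L(f-g)\le 2\lceil\log_2 n\rceil+2$. For sufficiently large $n$, the bound can be replaced by $4$.
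\end{corollary}

\section{Proof of Corollary~\ref{cor}}

We first dispose of the corollary, using the same reduction as in \cite{DS18,FM20}.

\begin{proof}[Proof of Corollary~\ref{cor} assuming Theorems~\ref{thm:main} and~\ref{thm:three}]
Let $F$ be whichever of $f$ and $f+x^n$ has an odd coefficient of $x^n$. By Theorem~\ref{thm:main}, we can add to $F$ at most $2\lceil\log_2 n\rceil+1$ monomials $x^j$ with $j<n$ so that the result $g$ is squarefree modulo $2$. For large $n$, three monomials suffice by Theorem~\ref{thm:three}. The leading coefficient of $g$ is odd, so every non-constant factor of $g$ in $\Zx$ remains non-constant modulo $2$. Hence $g$ is squarefree in $\Zx$, and by Gauss's lemma also over $\mathbb{Q}$.
\end{proof}

\section{Preliminaries to Theorem~\ref{thm:main}}

From now on, all polynomials lie in $\Fx$. The \emph{even part} and the \emph{odd part} of a polynomial are the sums of its terms of even degree and of odd degree, respectively. We need only the following observation, a form of \cite[Lemma~5.1]{DS18}.

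\begin{lemma}\label{lem:parts}
If $w^2$ divides $g$, then $w^2$ divides both parts of $g$.
\end{lemma}

\begin{proof}
Write $g=w^2h$. Since $w(x)^2=w(x^2)$ has only terms of even degree, each part of $g$ is $w^2$ times the corresponding part of $h$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lceil\log_2 n\rceil$, so that $2m<n\le 2^m$ for $n\ge 7$. Let $S$ consist of the $4^m$ polynomials obtained from $f$ by making the constant term $1$ and choosing the coefficients of $x,x^2,\dots,x^{2m}$ freely. Each $g\in S$ has degree $n$ and satisfies $L_2(f-g)\le 2m+1$, so it is enough to find a squarefree member of $S$. Let $W$ be the set of irreducible polynomials whose square divides some member of $S$.

As $g$ runs through $S$, the part of $g$ containing $x^n$ takes only $2^m$ values, since it involves just $m$ of the free coefficients. Each value has degree $n$, and so is divisible by the squares of at most $n/2$ irreducibles. By Lemma~\ref{lem:parts},
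\[
|W|\le 2^m\cdot\frac n2\le\frac{4^m}{2}.
\]

Let $w\in W$ have degree $d$. Its constant term is $1$, so there are at most $2^{d-1}$ such $w$. Any two multiples of $w^2$ in $S$ differ by $xw^2u$, where $u=0$ or $\deg u<2m-2d$. Thus $S$ contains at most $4^{m-d}+1$ multiples of $w^2$. Since $W$ is finite, the number of members of $S$ that are not squarefree is at most
\[
\sum_{w\in W}\big(4^{m-\deg w}+1\big)
<\sum_{d=1}^{\infty}2^{d-1}4^{m-d}+|W|
\le\frac{4^m}{2}+\frac{4^m}{2}=|S|.
\]
Hence some member of $S$ is squarefree.
\end{proof}

\section{A proof of Theorem~\ref{thm:three}}

The two halves of this supplement adapt classical ideas about adding powers of $2$ to integers. Part (i) uses a sum over multiplicative orders, as in Romanoff \cite{R34}; see \cite{GS98} for squarefree integers. Part (ii) uses covering congruences, which are due to Erd\H{o}s \cite{E50} and were applied to Tur\'an's problem in \cite{FM12,S67}.

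For odd $e\ge1$, let $\ell(e)$ be the order of $2$ modulo $e$, with $\ell(1)=1$. For irreducible $w\ne x$, let $e(w)$ be the order of $x$ modulo $w$, which is odd. A primitive $e$th root of unity has degree $\ell(e)$ over $\mathbb{F}_2$, so exactly $\varphi(e)/\ell(e)$ irreducibles $w$ have $e(w)=e$.

We quote two results. The first is the estimate
\begin{equation}\label{eq:pintz}
\sum_{t\text{ odd, squarefree}}\frac{1}{\ell(t)}\prod_{p\mid t}\frac{1}{p-2}<1.94,
\end{equation}
where $p$ denotes a prime and the term $t=1$ is included. It follows from \cite[Lemma~$2''$]{P06}, as recorded in \cite[\S1]{PT15}. The second is Bang's theorem \cite{B86}: every positive integer other than $1$ and $6$ equals $\ell(p)$ for some odd prime $p$.

\begin{lemma}\label{lem:orders}
The sum $\sigma$ of $e(w)^{-2}$ over all irreducible $w$ of degree at least $2$ is less than $1$.
\end{lemma}

\begin{proof}
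Group the odd integers $e$ according to the product $t$ of their distinct prime factors. Within a group we have $\ell(e)\ge\ell(t)$, and the numbers $\varphi(e)/e^2$ add up to $\prod_{p\mid t}\sum_{k\ge1}(p-1)p^{-k-1}=1/t$. The term $e=1$ corresponds to $w=x+1$, so \eqref{eq:pintz} gives
\[
1+\sigma=\sum_{e\text{ odd}}\frac{\varphi(e)}{e^2\ell(e)}
\le\sum_{t\text{ odd, squarefree}}\frac{1}{t\,\ell(t)}<1.94. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}\textup{(i)}]
Choose $F\in\{f,f+1,f+x\}$ with $x^2\nmid F$ and $(x+1)^2\nmid F+1+x$. This is possible because each condition excludes at most one choice. Put $N=\lfloor n/2\rfloor-1$ and
\[
S=\{F+x^{2i}+x^{2j+1}:1\le i,j\le N\}.
\]
These $N^2$ polynomials have degree $n$ and lie within distance $3$ of $f$. Define $W$ from $S$ as in Section~\ref{sec:main}. By the choice of $F$, neither $x$ nor $x+1$ is in $W$.

The part containing $x^n$ takes $N$ values on $S$. For every positive integer $D$, each value has at most $2^D$ distinct irreducible factors of degree less than $D$, and at most $n/D$ others. Lemma~\ref{lem:parts} therefore gives $|W|=o(N^2)$ as $n\to\infty$, uniformly in $f$.

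Suppose $w\in W$ and $w^2$ divides the members of $S$ indexed by $(i,j)$ and $(i',j')$. Applying Lemma~\ref{lem:parts} to their difference shows that $w$ divides both $x^i+x^{i'}$ and $x^j+x^{j'}$. Hence $i\equiv i'$ and $j\equiv j'$ modulo $e(w)$. By Minkowski's inequality, the number of members of $S$ that are not squarefree is at most
\[
\sum_{w\in W}\Big(\frac{N}{e(w)}+1\Big)^2
\le\big(N\sqrt{\sigma}+\sqrt{|W|}\big)^2=(\sigma+o(1))N^2.
\]
By Lemma~\ref{lem:orders}, this is less than $|S|$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}\textup{(ii)}]
Let $k=15^r$ and $M=2^k-1$, and let $V$ be the set of irreducible factors of $x^M+1$. Bang's theorem, applied to the divisors of $k$, shows that $M$ has at least $r^2$ distinct prime factors. Fixing $r$ sufficiently large, we obtain
\[
\sum_{w\in V}\frac1{e(w)}=\sum_{e\mid M}\frac{\varphi(e)}{e\,\ell(e)}
\ge\frac1k\prod_{p\mid M}\Big(2-\frac1p\Big)
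\ge\frac{(5/3)^{r^2}}{15^r}>6(15^r+2)>6\ln(6M).
\]

Let $H$ be the set of sums $a+b$ with $a\in\{1,x\}$ and $b\in\{0,1,x,\dots,x^{2M-1}\}$, so that $|H|\le 6M$. For $w\in V$ we have $w^2\mid x^{2e(w)}+1$, so $H$ meets at most $2(2e(w)+1)\le 6e(w)$ residue classes modulo $w^2$. For each $w\in V$ in turn, choose a class $c_w$ modulo $w^2$ that covers as many as possible of the members of $H$ not yet covered. The number left uncovered at the end is at most
\[
6M\prod_{w\in V}\Big(1-\frac{1}{6e(w)}\Big)
\le 6M\exp\Big(-\frac16\sum_{w\in V}\frac1{e(w)}\Big)<1.
\]
Thus the chosen classes cover $H$.

For every $n\ge 2M+2$, the Chinese Remainder Theorem provides an $f$ of degree $n$ with $x^2\mid f$ and $f\equiv c_w\pmod{w^2}$ for all $w\in V$. Let $L_2(h)\le2$. If neither $1$ nor $x$ is a term of $h$, then $x^2\mid f+h$. Otherwise $h$ is congruent modulo $x^{2M}+1$ to a member of $H$, so $w^2\mid f+h$ for some $w\in V$. In either case $f+h$ is not squarefree.
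\end{proof}

\end{document}
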